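# A short proof of the $r$-gap theorem for the zeros of the Riemann zeta-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Riemann Hypothesis, we give a short proof of the theorem of Conrey and Turnage-Butterbaugh on large and small $r$-gaps between zeta zeros, with better constants. One elementary inequality for a finite quadratic form handles large gaps, small gaps, fixed $r$ and large $r$ together. The only arithmetic inputs are the explicit formula, the classical zero-counting estimates and Mertens' theorem.

## 1. Introduction

We assume the Riemann Hypothesis (RH) throughout. Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros of $\zeta(s)$, repeated according to multiplicity. For an integer $r\ge1$ put
$$
\lambda_r=\limsup_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi/\log\gamma_n},
\qquad
\mu_r=\liminf_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi/\log\gamma_n}.
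$$

Conrey and Turnage-Butterbaugh [2] proved the following explicit form of a result announced by Selberg. For every $r\ge1$, each of the inequalities
$$
\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n}>1+\frac{\Theta}{\sqrt r},
\qquad
\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n}<1-\frac{\vartheta}{\sqrt r}
\tag{1}
$$
holds for infinitely many $n$, with $\Theta=0.574271$ and $\vartheta=0.299856$. For sufficiently large $r$ one may take $\Theta=\vartheta=0.9065$.

We prove the following.

**Theorem.** *Assume RH. For every $r\ge1$,*
$$
\lambda_r\ge r+\sqrt r,\qquad \mu_r\le r-0.3\sqrt r .
$$
*For all sufficiently large $r$,*
$$
\lambda_r\ge r+\sqrt{2r}-\sqrt{\log r},\qquad \mu_r\le r-\sqrt{2r}+\sqrt{\log r}.
$$

Since $1>0.574271$, $0.3>0.299856$ and $\sqrt2>0.9065$, this contains the whole theorem of [2], including its strict inequalities. All four bounds come from one criterion.

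**Proposition.** *Assume RH. For $c>0$ let*
$$
s(v)=\frac{2\sin\pi cv}{\pi v},\qquad A=\int_0^1 s(v)^2\,dv,\qquad B=\int_0^1 v\,s(v)^2\,dv,\qquad G(c)=\sqrt A-\sqrt B .
$$
*If $c-G(c)<r$, then $\lambda_r\ge c$. If $c+G(c)>r$, then $\mu_r\le c$.*

### Previous results

- The proof in [2] quotes a mean value formula of Montgomery and Odlyzko [6] and Conrey, Ghosh and Gonek [1]. It also quotes the asymptotic evaluation of that formula for generalized divisor functions. It then estimates an oscillatory integral in four cases, with numerical optimization.
- Inoue [4] started from the same formulas and obtained $\Theta=0.9064997\ldots$ and $\vartheta=0.484604$ for all $r$. He used numerical tables for small $r$ and earlier records for $r=1$.
- Inoue [4] also derived Selberg's statement, including its unconditional form, from Tsang's $\Omega$-theorem for $S(t+h)-S(t)$, which rests on high moments. Zhao [9] extended this to a positive proportion of gaps. The constants obtained by this route are too small to give the theorem of [2].
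- For sufficiently large $r$, Inoue, Kobayashi and Toma [5] proved that $\lambda_r-r$ and $r-\mu_r$ are at least $\sqrt{2r}-O((\log r)^{3/2})$. They also showed that $\sqrt2$ is the limit of the Montgomery–Odlyzko method. Their resonator has a damping factor and a small-prime cutoff, and is analysed through Euler products and Rankin's trick.

Much stronger results are known for $r=1$; see the introduction of [9].

### What is new

The new step is Lemma 1. It bounds the Montgomery–Odlyzko quadratic form from below in closed form, using only the identity $\log m=\sum_{p\mid m}\log p$ for squarefree $m$ and the Cauchy–Schwarz inequality. The norm of the resonator is never evaluated. The proof therefore needs no divisor-sum asymptotics, Euler products, Rankin's trick or high moments, and there is no parameter to optimize. The constants for all $r$ follow from two values of one elementary function.

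As by-products, the uniform large-gap constant of [4] improves to $1$, and the error $O((\log r)^{3/2})$ of [5] improves to $\sqrt{\log r}$. We do not recover the uniform small-gap constant of [4].

The idea of counting zeros against the square of a Dirichlet polynomial is taken from [6] and [1]. Lemma 2 is a version of their formula, and we prove it in full. A band-limited weight makes its off-diagonal terms vanish identically. Squarefree multiplicative resonators are due to Soundararajan [7], and ours has the shape of the one in [5] with the damping and cutoff removed. Splitting $\log m$ over prime divisors is Chebyshev's classical device. It is used in [5] to bound the quadratic form from above.

### Classical facts used

The letter $p$ always denotes a prime.

**(F1)** Mertens' theorem: $\sum_{p\le x}(\log p)/p=\log x+O(1)$ for $x\ge1$.

**(F2)** The number of ordinates in $(0,T]$ is asymptotic to $\frac{T}{2\pi}\log T$. The number in $[t-1,t+1]$ is $O(\log(2+|t|))$. See [8, Chapter 9].

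**(F3)** The Guinand–Weil explicit formula (see [3, Lemma 1]). Let $F$ be entire, real on $\mathbb R$, and $O((1+|z|)^{-2})$ in the strip $|\operatorname{Im}z|\le1$. Then, summing over all nontrivial zeros $\frac12+i\gamma$,
$$
\sum_\gamma F(\gamma)=F(\tfrac i2)+F(-\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}F(t)\Omega(t)\,dt-\frac1\pi\sum_{k\ge2}\frac{\Lambda(k)}{\sqrt k}\operatorname{Re}\int_{\mathbb R}F(t)k^{it}\,dt .
$$
Here $\Omega(t)=\operatorname{Re}\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$, which is $\log(2+|t|)+O(1)$ by Stirling's formula.

## 2. An inequality for a quadratic form

Let $X\ge2$, $L=\log X$ and $v_n=(\log n)/L$. Call a real sequence $a=(a_n)$ *admissible* if it is supported on squarefree $n\le X$ and $\sum a_n^2=1$. Given real numbers $b_p$ for $p\le X$, put
$$
Q(a)=\sum_{p\le X}b_p\sum_n a_na_{pn}
$$
and
$$
A_X=\sum_{p\le X}\frac{b_p^2}{v_p},\qquad B_X=\sum_{p\le X}b_p^2,\qquad E_X=\max_{n\le X}\sum_{p\mid n}\frac{b_p^2}{v_p}.
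$$

**Lemma 1.** *Suppose $A_X>0$. For each choice of sign there is an admissible $a$ with*
$$
\pm Q(a)\ge\sqrt{A_X}-\sqrt{B_X+E_X}.
$$

*Proof.* Put $f_p=\pm b_p/(v_p\sqrt{A_X})$, so that
$$
\sum_{p\le X}v_pf_p^2=1,\qquad \sum_{p\le X}v_p^2f_p^2=\frac{B_X}{A_X}.
\tag{2}
$$
For squarefree $n\le X$ let $a_n=a_1\prod_{p\mid n}f_p$, with $a_1>0$ chosen so that $\sum a_n^2=1$. Let $a_n=0$ otherwise. Since $v_m=\sum_{p\mid m}v_p$ for squarefree $m$,
$$
\pm Q(a)=\sqrt{A_X}\sum_m a_m\sum_{p\mid m}v_pf_pa_{m/p}=\sqrt{A_X}\sum_m a_m^2v_m .
\tag{3}
$$

It remains to show that $v_m$ is close to $1$ on average. Using the same identity and writing $m=pn$, we get
$$
\sum_m a_m^2\,v_m(1-v_m)=\sum_n a_n^2\sum_{\substack{p\le X/n\\ p\nmid n}}v_pf_p^2\,(1-v_n-v_p).
$$
Compare the inner sum with the sum over all $p\le X$, which equals $1-v_n-B_X/A_X$ by (2). The missing terms with $p>X/n$ are at most $0$, because $v_n+v_p>1$ for them. The other missing terms have $p\mid n$, and their total is at most $E_X/A_X$. Hence
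$$
\sum_n a_n^2\,v_n(1-v_n)\ge\sum_n a_n^2(1-v_n)-\frac{B_X+E_X}{A_X},
$$
that is,
$$
\sum_n a_n^2(1-v_n)^2\le\frac{B_X+E_X}{A_X}.
$$
By Cauchy–Schwarz, $\sum a_n^2v_n\ge1-\sqrt{(B_X+E_X)/A_X}$. Inserting this in (3) proves the lemma. $\square$

## 3. A weighted count of zeros

Fix $c>0$ and let $X\to\infty$. Implied constants may depend on $c$. Put
$$
T=XL,\qquad I=[T/2,\,3T/2],\qquad h=\frac{\pi c}{L},\qquad D(t)=\#\{\gamma:|\gamma-t|\le h\},
$$
where zeros are counted with multiplicity. From now on we take
$$
b_p=\frac{2\sin(h\log p)}{\pi\sqrt p}=\frac{v_p\,s(v_p)}{\sqrt p}.
\tag{4}
$$

**Lemma 2.** *For every admissible $a$ there is a function $W\ge0$ on $\mathbb R$ such that, uniformly in $a$,*
$$
\int_I W(t)\,dt=1+o(1),\qquad \int_I D(t)W(t)\,dt=c-Q(a)+o(1).
$$

*Proof.* Let $K(u)$ be the multiple of $(\sin(u/8)/u)^4$ with integral $1$. Its Fourier transform $\widehat K(\xi)=\int K(u)e^{i\xi u}du$ vanishes for $|\xi|>1/2$. So does the transform of $u^2K(u)$, which is $-\widehat K''$. Define the entire functions
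$$
R(z)=\sum_n a_nn^{iz},\qquad W(z)=\frac1XK\Big(\frac{z-T}X\Big)R(z)R(-z).
$$
For real $t$ we have $R(t)R(-t)=|R(t)|^2$, so $W(t)\ge0$.

If $\ell\ne m$ are positive integers and $m\le X$, then $X|\log(\ell/m)|\ge X\log(1+1/X)>1/2$. So for every integer $k\ge1$,
$$
\int_{\mathbb R}W(t)k^{it}\,dt=\sum_{m,n}a_ma_n\Big(\frac{kn}m\Big)^{iT}\widehat K\Big(X\log\frac{kn}m\Big)=\sum_n a_na_{kn}.
\tag{5}
$$
In particular $\int_{\mathbb R}W=1$. The same computation with $k=1$ and $u^2K(u)$ in place of $K(u)$ gives $\int_{\mathbb R}(t-T)^2W(t)\,dt\ll X^2$. For $t\notin I$ we have $L+\log(2+|t|)\ll L(t-T)^2/T^2$. Therefore
$$
\int_{\mathbb R\setminus I}\big(L+\log(2+|t|)\big)W(t)\,dt\ll\frac{LX^2}{T^2}=\frac1L .
\tag{6}
$$
This proves the first assertion.

Now apply (F3) to $F(z)=\int_{-h}^hW(z+u)\,du$. This is allowed because, for fixed $X$, we have $F(z)=O((1+|z|)^{-4})$ in the strip. We evaluate the terms in turn.

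*The zeros.* By RH every $\gamma$ is real, so $\sum_\gamma F(\gamma)=\int_{\mathbb R}DW$. By (F2) and (6), this is $\int_IDW+o(1)$.

*The terms $F(\pm i/2)$.* Let $z=u\pm i/2$ with $|u|\le h$. Then $K((z-T)/X)\ll L^{-4}$, and Cauchy–Schwarz gives
$$
|R(z)R(-z)|\le\Big(\sum_{n\le X}n\Big)^{1/2}\Big(\sum_{n\le X}\frac1n\Big)^{1/2}\ll X\sqrt L .
$$
Hence $F(\pm i/2)=o(1)$.

*The gamma factor.* By (6),
$$
\frac1{2\pi}\int_{\mathbb R}F\,\Omega=\frac h\pi\int_{\mathbb R}W(t)\big(\log(2+|t|)+O(1)\big)\,dt=\frac cL\big(\log T+O(1)\big)=c+o(1).
$$

*The primes.* By (5), for $k\ge2$,
$$
\int_{\mathbb R}F(t)k^{it}\,dt=\frac{2\sin(h\log k)}{\log k}\sum_n a_na_{kn}.
$$
This vanishes unless $k$ is squarefree and at most $X$. So only the primes $k=p\le X$ contribute to (F3), and their total contribution is exactly $-Q(a)$. $\square$

## 4. Proof of the Proposition

Consider the measure on $[0,1]$ with mass $v_p/p$ at $v_p$ for each $p\le X$. By (F1), it gives $[0,v]$ the mass $v+O(1/L)$, so it tends weakly to Lebesgue measure. Since $s$ extends continuously to $[0,1]$, (4) gives
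$$
A_X=\sum_{p\le X}\frac{v_p}p\,s(v_p)^2\to A>0,\qquad B_X=\sum_{p\le X}\frac{v_p}p\,v_p\,s(v_p)^2\to B .
$$
Also $|s|\le2c$, and $\sum_{p\mid n}v_p\le1$ for $n\le X$. Separating $p\le L$ from $p>L$, we get
$$
E_X\le4c^2\Big(\sum_{p\le L}\frac{v_p}p+\frac1L\Big)\ll\frac{\log L}{L}\to0 .
$$
Lemma 1 therefore supplies, for each sign, an admissible $a$ with $\pm Q(a)\ge G(c)+o(1)$.

Suppose that $c-G(c)<r$, and take the plus sign. By Lemma 2, $\int_IDW<r\int_IW$ for large $X$. So $D(t)<r$ for some $t\in I$. Let $n$ be the largest index with $\gamma_n<t-h$. Then $\gamma_{n+r}>t+h$, and hence
$$
\gamma_{n+r}-\gamma_n>2h=2\pi c/L .
$$
By (F2) we have $T/4\le\gamma_n\le 3T/2$ for large $X$, so $\log\gamma_n\sim L$. Letting $X\to\infty$ gives $\lambda_r\ge c$.

Suppose that $c+G(c)>r$, and take the minus sign. Now $\int_IDW>r\int_IW$ for large $X$, so $D(t)\ge r+1$ for some $t\in I$. Thus $\gamma_n$ and $\gamma_{n+r}$ both lie in $[t-h,t+h]$ for some $n$. Then $\gamma_{n+r}-\gamma_n\le2\pi c/L$ and $\log\gamma_n\sim L$, so $\mu_r\le c$. $\square$

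## 5. Proof of the Theorem

Let $c\ge0.7$, and put $J_j=\int_1^\infty v^{-j}\cos(2\pi cv)\,dv$ for $j=1,2$. Integration by parts gives $|J_j|\le1/(\pi c)<1/2$. We use
$$
s(v)^2=\frac{2}{\pi^2}\cdot\frac{1-\cos2\pi cv}{v^2}
$$
and the standard integrals
$$
\int_0^\infty s(v)^2\,dv=2c,\qquad \int_0^x\frac{1-\cos u}u\,du=C_0+\log x+\int_x^\infty\frac{\cos u}u\,du,
$$
where $C_0=0.577\ldots$ is Euler's constant. They give
$$
A=2c-\frac2{\pi^2}(1-J_2)\ge2c-\frac3{\pi^2},\qquad
B=\frac2{\pi^2}\big(C_0+\log(2\pi c)+J_1\big)\le\frac{6+2\log c}{\pi^2}.
$$
Hence
$$
G(c)\ge g(c):=\sqrt{2c-3/\pi^2}-\frac1\pi\sqrt{6+2\log c}\qquad(c\ge0.7).
$$

**All $r$.** We have
$$
g(2)=1.057\ldots>1,\qquad g(0.7)=0.315\ldots>0.3 .
\tag{7}
$$
Also, for $c\ge0.7$,
$$
\frac{dg}{d\sqrt c}=\frac{2\sqrt c}{\sqrt{2c-3/\pi^2}}-\frac2{\pi\sqrt{c\,(6+2\log c)}}>\sqrt2-\frac2{\pi\sqrt3}>1 .
$$
Let $\theta$ be $1$ or $-0.3$, and put $c=r+\theta\sqrt r$, regarding $r\ge1$ as a real variable. Then $c\ge0.7$. Since $c\le(\sqrt r+\theta/2)^2$, we have
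$$
\frac{d\sqrt c}{d\sqrt r}=\frac{\sqrt r+\theta/2}{\sqrt c}\ge1 .
$$
So $g(c)-\sqrt r$ increases with $r$. By (7),
$$
G(c)\ge g(1+\theta)+\sqrt r-1>|\theta|+\sqrt r-1\ge|\theta|\sqrt r=|c-r| .
$$
The Proposition now gives $\lambda_r\ge r+\sqrt r$ and $\mu_r\le r-0.3\sqrt r$.

**Large $r$.** Take $c=r\pm(\sqrt{2r}-\sqrt{\log r})$. Then
$$
g(c)=\sqrt{2r}-\frac{\sqrt2}\pi\sqrt{\log r}+O(1).
$$
Since $\sqrt2/\pi<1$, this exceeds $|c-r|$ for large $r$. The Proposition gives the remaining two bounds. $\square$

**Remark.** A remark in [2] indicates that finer numerical work raises the constants in (1) to $\Theta=0.599648$ and $\vartheta=0.379674$. The first value is covered by our Theorem, and the second also follows from the Proposition.

For $r\ge2$, run the monotonicity argument above from $r=2$ with $\theta=-0.49$. Since $g(2-0.49\sqrt2)=0.706\ldots>0.49\sqrt2$, it gives $\mu_r\le r-0.49\sqrt r$. For $r=1$, take $c=0.6203$. Integrating the cosine series termwise gives $A>1.0533$ and $B<0.4176$. Hence $G(c)>0.38$, and so $\mu_1\le1-0.3797$.
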